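# Bounded ratios of Lorentzian matrices: the optimal constant is logarithmic in the rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Huh, Soskin and Wang identified the bounded ratios of Lorentzian matrices with the dual of the cut cone. They asked whether all normalized bounded ratios obey a universal bound. We show that they do not, and we prove a quantitative form of their theorem that is sharp up to a constant factor: on Lorentzian matrices of rank at most $r$ and arbitrary size, the best bound has order $\log r$.

## 1. Introduction

A *Lorentzian matrix* is a symmetric matrix with nonnegative entries and at most one positive eigenvalue. Throughout, $P=(p_{ij})$ is an $n\times n$ Lorentzian matrix, $n\ge2$, with positive entries. We scale it so that $p_{ii}=1$ and put $q_{ij}=\log p_{ij}$.

A vector $\alpha=(\alpha_{ij})_{i<j}$ is a (reduced) *bounded ratio* if $P^\alpha=\prod_{i<j}p_{ij}^{\alpha_{ij}}$ is bounded above over all such $P$. It is *normalized* if $\sum_{i<j}\alpha_{ij}=-1$. The cut cone $\mathrm{Cut}_n$ is generated by the vectors $\delta(S)_{ij}=|1_S(i)-1_S(j)|$, $S\subseteq[n]$.

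### Previous results

The main theorem of Huang, Huh, Soskin and Wang [HHSW, Theorem B] states that $\alpha$ is a bounded ratio if and only if $\langle\alpha,\delta(S)\rangle\le0$ for all $S$. Their proof uses Gromov's tree approximation, and made quantitative it gives $P^\alpha\le n^{O(\|\alpha\|_1)}$. They conjectured that $P^\alpha\le2$ for normalized $\alpha$, and proved this for $n\le5$.

The description of the cone was extended to semialgebraic sets by Baldi and Kummer [BK], and to Lorentzian polynomials in [BK, BRS]. Optimal constants for polynomials in three variables were found in [BRS, CGLWW].

Baldi and Kummer also disproved the conjecture, with a $7\times7$ example of value $(701/400)^{5/4}\approx2.016$. The current version of [HHSW] records a further counterexample by Zhou, and asks whether *any* universal constant can replace $2$.

### New results

**Theorem 1.**

(a) *There is an absolute constant $C$ such that, for all $n,r\ge2$, every $P$ of rank at most $r$ and every normalized bounded ratio $\alpha$ satisfy*
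$$P^\alpha\le C\log r .$$
*Equivalently, $\big(q_{ij}+\log(C\log r)\big)_{i<j}\in\mathrm{Cut}_n$.*

(b) *For every integer $K\ge2$ there are a matrix $P$, of size $2^{24K^2+1}$ and rank at most $64^K+1$, and a normalized bounded ratio $\alpha$ with $P^\alpha\ge e^{-5}K$.*

We prove the cut-cone statement in (a) directly. It contains the substantial inclusion of [HHSW, Theorem B], with a constant independent of $n$ and $\alpha$.

Let $\kappa(n,r)$ be the supremum of $P^\alpha$ over normalized bounded ratios and $n\times n$ matrices of rank at most $r$. The example in (b) can be enlarged by repeating an index of $P$ and extending $\alpha$ by zeros. The all-ones matrix gives $\kappa(n,r)\ge1$. Hence:

**Corollary.** *There are absolute constants $c,C>0$ such that, for $n,r\ge2$,*
$$c\min\{\log r,\sqrt{\log n}\}\le\kappa(n,r)\le C\log r .$$
*In particular, there is no universal constant, and $\sup_n\kappa(n,r)=\Theta(\log r)$. The least $L$ such that $(q_{ij}+L)_{i<j}\in\mathrm{Cut}_n$ for every $n\times n$ matrix $P$ is $\Theta(\log\log n)$ as $n\to\infty$.*

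In terms of size alone this gives $c\sqrt{\log n}\le\kappa(n,n)\le C\log n$. We do not determine the exponent of $\log n$.

For small ranks we also have an explicit bound. Let $\psi$ be the digamma function.

**Theorem 2.** *For $n,r\ge2$,*
$$\kappa(n,r)\le2\exp\big(\psi(\tfrac{r-1}2)-\psi(\tfrac12)\big).$$
*In particular $\kappa(n,3)\le8$. Moreover, $\kappa(n,2)=2$ for all $n\ge3$.*

The rank-two case is the inequality predicted by the subtraction-free conjecture of [HHSW, §5]. We do not prove the coefficientwise form of that conjecture.

### Duality

The cut vectors span $\mathbb R^{\binom n2}$, and their sum is a positive multiple of the all-ones vector. So every nonzero $\alpha$ that is nonpositive on all cuts has negative coordinate sum, and the normalized bounded ratios form a polytope. By [HHSW, Theorem B] and cone duality,
$$\max_{\alpha\text{ normalized}}P^\alpha\le e^L\iff (q_{ij}+L)_{i<j}\in\mathrm{Cut}_n .\tag{1}$$

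All implied constants below are absolute.

## 2. The lower bound

We use Bonami's lemma [O, §9.1]: a polynomial $g$ of degree at most $K$ in independent uniform signs satisfies $\mathbb Eg^4\le9^K(\mathbb Eg^2)^2$. The same bound then holds for $4K$-wise independent signs. The idea of applying it on a small sample space comes from the "short code" of [B+].

*Proof of Theorem 1(b).* Let $N=64^K$, and let $V$ be the set of polynomials of degree less than $4K$ over $\mathbb F_N$. Put $Q=|V|=2^{24K^2}$. For $a\in V$ set
$$x_a=\big((-1)^{\operatorname{Tr}a(y)}\big)_{y\in\mathbb F_N}\in\{\pm1\}^N,$$
where $\operatorname{Tr}$ is the trace to $\mathbb F_2$. By interpolation, the coordinates of $x_a$ are $4K$-wise independent uniform signs when $a$ is uniform.

Let $V'$ be another set of size $Q$. Let $P$ be the Gram matrix, for the form of signature $(1,N)$, of the vectors
$$\big(\sqrt K,\ \sqrt{(K-1)/N}\,x_a\big)\quad(a\in V),\qquad (1,0)\quad(a\in V').$$
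Put $\rho=1-1/K$ and $t_{ab}=x_a\cdot x_b/N$. The entries of $P$ are $K(1-\rho t_{ab})$ on $V\times V$, $\sqrt K$ on $V\times V'$, and $1$ on $V'\times V'$. Thus $P$ is Lorentzian, with positive entries, unit diagonal, and the stated size and rank. For independent uniform $a,b\in V$ we have $\mathbb Et_{ab}=0$ and $\mathbb Et_{ab}^2=1/N$.

Suppose that $(q_{ij}+L)_{i<j}=\sum_S\mu_S\delta(S)$ with $\mu_S\ge0$. The entries inside $V'$ show that $L\ge0$. By (1) it suffices to prove $L\ge\log K-5$, so we may assume $L\le\log K$.

For a function $X$ of $S$, write $[X]=2\sum_S\mu_SX(S)$. If $\sum c_i=0$, then $\sum_{i,j}c_ic_j\delta(S)_{ij}=-2(c\cdot1_S)^2$. Hence
$$[(c\cdot1_S)^2]=\sum_{k\ge1}\frac{\rho^k}k\sum_{a,b\in V}c_ac_b\,t_{ab}^k+L|c|^2.\tag{2}$$

Let $m=|S\cap V|/Q$ and $z=|S\cap V'|/Q$. Average the cut decomposition over $V'\times V'$ and over $V\times V$, using Jensen's inequality for the latter. This gives
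$$[z(1-z)]\le L,\qquad [m(1-m)]\le\log K+L\le K.\tag{3}$$
Taking $c=(1_V-1_{V'})/Q$ in (2) gives
$$[(m-z)^2]\le\frac{\log K}N+\frac{2L}Q\le\frac KN.\tag{4}$$

The monomials $x_a^I=\prod_{y\in I}x_{a,y}$ with $|I|\le K$ are orthonormal on $V$. Define
$$W=\sum_{1\le|I|\le K}\big(\mathbb E_a[1_S(a)x_a^I]\big)^2 .$$
For $k\le K$ we can expand $t_{ab}^k=\sum_{|I|\le K}w_k(I)x_a^Ix_b^I$. Here $w_k$ is a probability distribution, and $w_k(\emptyset)=\mathbb Et_{ab}^k\le1/N$.

Apply (2) with $c_a=x_a^I/Q$ on $V$ and $c=0$ on $V'$, and sum over $1\le|I|\le K$. Every matrix $(t_{ab}^k)$ is positive semidefinite, so we may discard the terms with $k>K$. Since $\rho^k\ge1-k/K$, we obtain
$$[W]\ge\Big(1-\frac1N\Big)\sum_{k\le K}\frac{\rho^k}k\ge\log K-2.\tag{5}$$

We claim that every $S$ satisfies
$$W\le z(1-z)+\frac{m(1-m)}K+2K^39^K(m-z)^2.\tag{6}$$
Replacing $S$ by its complement if necessary, assume $m\le1/2$. Let $g$ be the projection of $1_{S\cap V}$ onto the monomials with $1\le|I|\le K$. Hölder's inequality and Bonami's lemma give
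$$W=\mathbb E[1_Sg]\le m^{3/4}3^{K/2}W^{1/2},$$
so $W\le3^Km^{3/2}$. If $m\le9^{-K}/(4K^2)$, then $W\le m/(2K)$, and (6) holds. Otherwise Bessel's inequality gives
$$W\le m(1-m)\le z(1-z)+|m-z|\le z(1-z)+\frac m{2K}+\frac{K(m-z)^2}{2m},$$
which again implies (6).

Combining (3)–(6) and using $K^4\le7^K$, we get
$$\log K-2\le L+1+2K^49^K/64^K\le L+3.\qquad\square$$

## 3. Forms and their cost

Hyperbolic distance has a cut decomposition, by Crofton's formula [R]. The kernel $q$ is the $\log\cosh$ of hyperbolic distance, and it is of negative type [FH]. We will write $q$ as a squared $L^2$-distance between $[0,1]$-valued functions and then round these functions to cuts.

Fix $P$ of rank at most $N+2$. It is the Gram matrix of vectors on one sheet of the hyperboloid $ab-|z|^2=1$ in $\mathbb R^2\times\mathbb R^N$. Write these vectors as $s_j^{-1/2}(1,\ s_j+|x_j|^2/4,\ x_j/2)$, with $x_j\in\mathbb R^N$ and $s_j>0$. Then
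$$p_{ij}=\frac{|x_i-x_j|^2/4+s_i+s_j}{2\sqrt{s_is_j}} .$$

**Lemma 3.** *Suppose a measure $\mu$ on $[0,1]^n$ satisfies $\int(f_i-f_j)^2d\mu=q_{ij}$ and $2\int f_i(1-f_i)\,d\mu\le L$ for all $i,j$. Then $(q_{ij}+L)_{i<j}\in\mathrm{Cut}_n$.*

*Proof.* Put each $i$ in $S$ independently with probability $f_i$. For $i\ne j$,
$$\mathbb E\,\delta(S)_{ij}=(f_i-f_j)^2+f_i(1-f_i)+f_j(1-f_j).$$
Integrate against $\mu$, and add $\sum_i\big(L/2-\int f_i(1-f_i)\,d\mu\big)\delta(\{i\})$. $\square$

Now let $N\ge1$ and $\nu=N/2$. Let $B\sim\mathrm{Beta}(\nu,\frac12)$ and $Z\sim\mathrm{Gamma}(\nu+\frac12)$ be independent, so that $Y=BZ\sim\mathrm{Gamma}(\nu)$. Let $\mathcal H$ be the real $L^2$-space of the law of $Y$, with $\|u\|^2=\mathbb Eu(Y)^2$.

A *form* is a bounded symmetric bilinear form $\Gamma$ on $\mathcal H$. We write $\Gamma(u)=\Gamma(u,u)$, and put $\Gamma(u)=\Gamma(\operatorname{Re}u)+\Gamma(\operatorname{Im}u)$ for complex $u$.

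Let $\sigma$ be the image in $\mathbb R^N$ of $\frac{d\lambda}{2\lambda}\otimes d\omega$ under $(\lambda,\omega)\mapsto\sqrt\lambda\,\omega$. Here $\lambda>0$, and $d\omega$ is the uniform probability measure on the unit sphere. The measure $\sigma$ is dilation invariant. So, for a rotationally invariant random vector $\eta\neq0$ and a nonnegative or integrable function $\Psi$,
$$\int_0^\infty\mathbb E\,\Psi(\sqrt\lambda\,\eta,|\eta|)\frac{d\lambda}{2\lambda}=\int\mathbb E\,\Psi(\xi,|\eta|)\,d\sigma(\xi).\tag{7}$$

For $c\in\mathbb R^n$ with $\sum c_j=0$, put
$$u_\xi(y)=\sum_jc_j\exp\big(\mathrm i\,\xi\cdot x_j-s_j|\xi|^2/y\big).$$

**Definition.** A form $\Gamma$ *has cost at most $L$* if there is a measure $\mu$ on $[0,1]^n$ such that
$$\int(c\cdot f)^2d\mu=\int\Gamma(u_\xi)\,d\sigma(\xi)\ \text{ whenever }\textstyle\sum c_j=0,\qquad 2\displaystyle\int f_i(1-f_i)\,d\mu\le L\ \text{ for all }i.$$

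Cost bounds add under nonnegative linear combinations of forms.

For $\tau,\tau'>0$ let $R_{ij}=|x_i-x_j|^2/4+\tau s_i+\tau's_j$. Apply (7) to a centered Gaussian $\eta$ with covariance $I/2$, for which $|\eta|^2$ has the law of $Y$. With Frullani's integral this gives
$$\int\mathbb E\Big[u_\xi(Y/\tau)\overline{u_\xi(Y/\tau')}\Big]d\sigma=\int_0^\infty\sum_{i,j}c_ic_je^{-\lambda R_{ij}}\frac{d\lambda}{2\lambda}=-\frac12\sum_{i,j}c_ic_j\log R_{ij}.\tag{8}$$
Integrability follows from the case $\tau=\tau'$ by Cauchy–Schwarz. For $\tau=\tau'=1$ and $c=e_i-e_j$, the right side is $q_{ij}$. By Lemma 3,
$$\text{if the form }\|u\|^2\text{ has cost at most }L,\text{ then }(q_{ij}+L)_{i<j}\in\mathrm{Cut}_n.\tag{9}$$

A *field* is a jointly measurable family $f(x,s)$, for $x\in\mathbb R^N$ and $s>0$, of $[0,1]$-valued functions on a $\sigma$-finite space $(\Omega,\mu_0)$. We require its first two moments to be finite and independent of $x$. Push $\mu_0\otimes\frac{d\lambda}{2\lambda}$ forward by $(f(\sqrt\lambda x_j,\lambda s_j))_{j\le n}$. The resulting measure $\mu$ satisfies
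$$2\int f_i(1-f_i)\,d\mu=\int_0^\infty\!\!\int f(0,s)(1-f(0,s))\,d\mu_0\,\frac{ds}s.\tag{10}$$
We say that the field *realizes* $\Gamma$ if this $\mu$ satisfies the first condition of the definition.

We will write $\|u\|^2$ as a sum of three forms. The main one, built in §5, costs $\log\log N+O(1)$. The other two, built in §4, correct its error exactly, at bounded total cost.

## 4. Two auxiliary constructions

### Poisson cells

Take a stationary isotropic Poisson hyperplane process in $\mathbb R^N$, normalized so that a unit segment meets one hyperplane on average. Let $\mu_0$ be the intensity measure of its cells $A$. Two points lie in the same cell exactly when no hyperplane separates them. Therefore
$$\int1_A(x)1_A(x')\,d\mu_0=e^{-|x-x'|}=\mathbb Ee^{\mathrm i\eta\cdot(x-x')} .$$
Here $\eta$ is the standard Cauchy vector: a standard Gaussian vector divided by the absolute value of an independent standard normal variable. We may therefore take $B=|\eta|^2/(1+|\eta|^2)$, with $Z$ independent of $\eta$. Put
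$$\ell_N=\mathbb E\log(1+|\eta|^2)=-\mathbb E\log(1-B)=\psi(\nu+\tfrac12)-\psi(\tfrac12).$$

Let $e^{s\Delta}$ be the heat semigroup. The field $F(x,s)=e^{-s}(e^{s\Delta}1_A)(x)$ satisfies
$$\int F(x,s)\,d\mu_0=e^{-s},\qquad\int F(x,s)F(x',s')\,d\mu_0=\mathbb Ee^{\mathrm i\eta\cdot(x-x')-(s+s')|\eta|^2/B}.\tag{11}$$

*Proof of Theorem 2.* Take $N=r-2$. If $N\ge1$, consider the field $F(x,s/Z)$ on the product of $\mu_0$ with the law of $Z$. By (11) and (7), it realizes $\mathbb Eu(BZ)^2=\|u\|^2$. Its cost (10) is
$$\mathbb E\int_0^\infty\big(e^{-s}-e^{-2s(1+|\eta|^2)}\big)\frac{ds}s=\log2+\ell_N .$$
Now apply (9) and (1).

If $N=0$, apply Lemma 3 to $f_j=e^{-\lambda s_j}$ under the measure $\frac{d\lambda}{2\lambda}$. Frullani's integral verifies the hypotheses with $L=\log2$.

Finally, take $p_{ij}=\cosh(t_i-t_j)$ with $(t_1,t_2,t_3)=(-T,T,0)$. This matrix has rank two, and $p_{12}/(p_{13}p_{23})\to2$ as $T\to\infty$. $\square$

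From now on $\nu\ge5$. For a function $w$ with $\mathbb Ew(Z)^2<\infty$, define the form
$$\mathsf A_w(u)=\mathbb E_B\big(\mathbb E_Z[w(Z)u(BZ)]\big)^2 .$$
By Cauchy–Schwarz, $\mathsf A_w(u)\le\mathbb Ew(Z)^2\,\|u\|^2$.

**Lemma 4.**

(a) *If $w\ge0$ and $\mathbb Ew(Z)=1$, then $\mathsf A_w$ has cost at most $\ell_N+2\,\mathbb Ew(Z)^2$.*

(b) *If $\mathbb Eu(Y)=0$, then $\mathsf A_1(u)\le\frac12\|u\|^2$.*

*Proof.* (a) By (11) and (7), the field $\mathbb E_Z[w(Z)F(x,s/Z)]$ realizes $\mathsf A_w$. Let $Z'$ be an independent copy of $Z$. The cost (10) is
$$\mathbb E\Big[w(Z)w(Z')\int_0^\infty\big(e^{-s/Z}-e^{-s(1/Z+1/Z')(1+|\eta|^2)}\big)\frac{ds}s\Big]=\ell_N+\mathbb E\big[w(Z)w(Z')\log(1+Z/Z')\big].$$
The last term is at most $\mathbb Ew(Z)^2\,(\mathbb EZ^2\,\mathbb EZ^{-2})^{1/2}\le2\,\mathbb Ew(Z)^2$.

(b) By density, assume that $u$ is bounded. Put $T=-\log B$ and $U(t)=\mathbb Eu(e^{-t}Z)-\mathbb Eu(Z)$. The density $p$ of $T$ is proportional to $e^{-\nu t}(1-e^{-t})^{-1/2}$, so $\mathbb P(T>t)\le p(t)/\nu$. As in the proof of Hardy's inequality,
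$$\mathbb EU(T)^2=\int_0^\infty2UU'\,\mathbb P(T>t)\,dt\le\frac2\nu\,\mathbb E|U(T)U'(T)|.$$
Hence $\mathbb EU(T)^2\le4\nu^{-2}\,\mathbb EU'(T)^2$.

Differentiating the density of $e^{-t}Z$ gives $U'(t)=-\operatorname{Cov}(u(e^{-t}Z),Z)$. Thus $U'(T)^2\le(\nu+\frac12)\operatorname{Var}(u(Y)\mid B)$. Since $\nu\ge5$, it follows that
$$\mathsf A_1(u)=\operatorname{Var}U(T)\le\frac{4\nu+2}{\nu^2}\,\mathbb E\operatorname{Var}(u(Y)\mid B)\le\|u\|^2-\mathsf A_1(u).\qquad\square$$

### Forms that vanish on constants

**Lemma 5.** *Every form with $0\le\Gamma(u)\le\operatorname{Var}u(Y)$ has cost $O(1)$.*

*Proof.* Write $\Gamma(u)=\|Du\|^2$ for a bounded operator $D$ on $\mathcal H$. For $t\in\mathbb R$ let $v(t)=D\big(y\mapsto e^{-\nu e^t/y}\big)$. This is a $C^1$ curve in $\mathcal H$.

For $z>0$ we have $1-e^{-z}\le z$, $e^{-z}\le1/z$ and $ze^{-z}\le\min(z,1/z)$. Also $\mathbb E(Y/\nu)^{\pm2}=O(1)$. Since $D$ is a contraction that kills constants,
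$$\|v(t)\|+\|v'(t)\|=O(e^{-|t|}).$$

Let $v_k(t)$ be the coordinates of $v(t)$ in an orthonormal basis, and put $a_k=\int(|v_k|+|v_k'|)\,dt$. Minkowski's integral inequality gives $\sum_ka_k^2=O(1)$. Moreover $\sum_{l\in\mathbb Z}|v_k(t+l)|\le a_k$ for all $t$, because $|v_k(t)|\le\int_t^{t+1}(|v_k|+|v_k'|)$.

Choose independently and uniformly a number $U\in[0,1]$, a unit vector $\omega$, and phases $\theta_l\in[0,2\pi)$ for $l\in\mathbb Z$. Put $\xi_l=e^{(l+U)/2}\omega$. For each $k$ with $a_k>0$, define
$$f_j=\frac12+\frac1{2a_k}\sum_{l\in\mathbb Z}v_k\Big(\log\frac{s_j|\xi_l|^2}\nu\Big)\cos(\xi_l\cdot x_j+\theta_l)\in[0,1].$$
If $\sum c_j=0$, averaging over the phases and then over $U$ and $\omega$ gives
$$4a_k^2\,\mathbb E(c\cdot f)^2=\int\Big|\sum_jc_je^{\mathrm i\xi\cdot x_j}v_k\Big(\log\frac{s_j|\xi|^2}\nu\Big)\Big|^2d\sigma(\xi).$$
The right sides sum over $k$ to $\int\Gamma(u_\xi)\,d\sigma$. Let $\mu$ be the sum of the laws of these random vectors, with weights $4a_k^2$. Its total mass is $O(1)$, so the cost is $O(1)$. $\square$

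## 5. The main construction

**Proposition 6.** *For all sufficiently large $N$, there are a form $\mathsf G$ of cost at most $\log\log N+O(1)$ and a function $h$ such that*
$$|\mathsf G(u)|\le(1+N^{-4})\|u\|^2,\qquad\mathsf G(u,1)=\mathbb E[h(Z)u(BZ)],\qquad|h|\le1+N^{-4},\qquad\mathbb Eh(Z)=1.$$

The idea is to run the heat flow from a very sparse set. The flow stays almost $\{0,1\}$-valued until time about $1/\log N$. From time $1$ on, it is so spread out that its mass can be removed by perturbations of tiny $L^2$-norm. The interval between these two times contributes $\log\log N$ to (10).

### Sparse sets that mix quickly

**Lemma 7.** *For each $M\ge1$ there are a flat $M$-dimensional torus, with Haar probability measure, and a subset $A$ of measure $m\in(0,e^{-M}]$ such that*
$$\big\|m^{-1}e^{s\Delta}1_A-1\big\|_\infty\le e^{-M}\quad(s\ge1),\qquad m^{-1}\|e^{s\Delta}1_A\|_2^2\ge1-O(\sqrt{Ms})\quad(s>0).$$

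*Proof.* By the Conway–Thompson theorem [MH, Ch. II, Theorem 9.5], there is an absolute $c_0>0$ such that each $\mathbb R^M$ contains a self-dual lattice $\Lambda$ whose nonzero vectors have length at least $\ell=c_0\sqrt M$.

Take the torus $\mathbb R^M/\beta\Lambda$, where $4\pi^2c_0^2/\beta^2=2+\log5$. Let $A$ be a ball of radius $\varrho=\beta\ell/(2e)$. An open ball of radius $e\varrho$ embeds in the torus, so $m\le e^{-M}$.

The first estimate is the usual lattice smoothing argument (cf. [MR]). The Fourier coefficients of $1_A$ have modulus at most $m$. By volume packing, for $l\ge1$ at most $(2l+3)^M\le5^{lM}$ vectors of $\Lambda$ have length in $[l\ell,(l+1)\ell)$. So for $s\ge1$ the error is at most
$$\sum_{k\in\Lambda\setminus0}e^{-4\pi^2|k|^2/\beta^2}\le\sum_{l\ge1}e^{-2lM}\le e^{-M}.$$

For the second estimate, $\|e^{s\Delta}1_A\|_2^2$ is the expected measure of $A\cap(A+z)$, where $z$ is a centered Gaussian of covariance $4sI$. Translating a Euclidean ball by $z$ uncovers a volume of at most $|z|$ times the volume of a central hyperplane section. This is a fraction $O(|z|\sqrt M/\varrho)=O(|z|)$ of the ball. Finally, $\mathbb E|z|\le2\sqrt{Ms}$. $\square$

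### Polynomials

Put $T_j=4^{j-1}$ for $j\ge1$.

**Lemma 8.** *There are an integer $d\ge4$ and polynomials $\varphi_0=1,\varphi_1,\varphi_2,\dots$ with the following properties.*

1. *For $j\ge1$, $\varphi_j(0)=0$ and $\deg\varphi_j\le d_j:=2^jd$. The absolute values of all the coefficients of $\varphi_1,\varphi_2,\dots$ sum to at most $1$.*
2. *For $j\ge1$, $\varphi_j\ge0$ on $[0,T_j]$.*
3. *For $j\ge0$, $\chi_j:=\varphi_0+\dots+\varphi_j$ satisfies $\chi_j(t)\asymp1/(1+t)$ on $[0,T_{j+1}]$, uniformly in $j$.*

*Proof.* Let $\vartheta(t)=6(\sqrt t-\sin\sqrt t)/t^{3/2}$, so that $\vartheta(t)\asymp1/(1+t)$ on $[0,\infty)$. Integrating $1-\cos2v\le4(1-\cos v)$ shows that $\vartheta(4t)\le\vartheta(t)$. Hence $\chi(t)=2\vartheta(t)-\vartheta(4t)\asymp1/(1+t)$. Its Taylor series is
$$\chi(t)=1+\sum_{k\ge1}(-1)^{k-1}b_kt^k,\qquad b_k=\frac{6(4^k-2)}{(2k+3)!}\le\Big(\frac ek\Big)^{2k}.$$
Here $b_1=1/10$, and $b_k/b_{k+1}\ge(2k+4)(2k+5)/7\ge\max(6,k^2/2)$.

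Set $d_0=0$, let $\chi_j$ be the Taylor polynomial of degree $d_j$, and let $\varphi_j=\chi_j-\chi_{j-1}$ for $j\ge1$. Property 1 is clear.

Each $\varphi_j$ with $j\ge1$ is a sum of terms $b_kt^k-b_{k+1}t^{k+1}$ with $k>d_{j-1}$ odd. These terms are nonnegative on $[0,T_j]$, which proves property 2.

For $j\ge1$ and $0\le t\le4^j$,
$$|\chi(t)-\chi_j(t)|\le\sum_{k>d_j}(e/d)^{2k}\le2^{-2^jd}.$$
This is at most $\chi(t)/2$ if $d$ is a sufficiently large absolute constant. Property 3 follows, the case $j=0$ being trivial. $\square$

### Proof of Proposition 6

**Step 1: building blocks.** For two points $(x,s)$ and $(x',s')$, write $R=|x-x'|^2/4+s+s'$. Let $J$ be minimal with $4^J\ge N$, and put $M_j=\lceil20d_j\log N\rceil$. Then
$$\sum_{j\ge1}N^{2d_j}e^{-M_j/2}\le N^{-10},\qquad\sum_{j\ge1}\sqrt{M_j/T_j}=O(\sqrt{\log N}).\tag{12}$$

For $1\le j\le J$, take $A_j$ and $m_j$ from Lemma 7 with $M=M_j$. Put
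$$F_j(x,s)=\big(e^{(s/T_j)\Delta}1_{A_j}\big)\big(\theta_j+W_jx/\sqrt{T_j}\big).$$
Here $\theta_j$ is uniform on the torus, and $W_j$ is an independent $M_j\times N$ matrix of independent centered Gaussians of variance $1/2$. We have $\mathbb EF_j=m_j$. By Fourier expansion, $\mathbb EF_j(x,s)F_j(x',s')$ is the Laplace transform, at $R$, of a positive measure of mass $m_j$ on $[0,\infty)$.

We need one more factor, to keep these measures away from $0$. It is a version of the Brown–Resnick construction [BR]. Let $\gamma\in\mathbb R^N$ and $\gamma'\in\mathbb R$ be independent standard Gaussians, and put
$$V(x,s)=\sqrt2\,\gamma\cdot x-|x|^2+\sqrt{8s}\,\gamma'-4s,\qquad H(x,s)=\mathbb P_{\gamma'}\big(v<e^{V(x,s)}\big).$$
We view $H$ as a function of $(v,\gamma)$, with Lebesgue measure on $v>0$. Then $\int H=\mathbb Ee^V=1$.

Let $V'$ denote $V(x',s')$ formed with an independent copy of $\gamma'$. Then $\operatorname{Var}(V-V')=8R$, and under the measure tilted by $e^V$ the difference $V-V'$ has mean $4R$. Thus, with $\Phi$ the standard normal distribution function,
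$$\int H(x,s)H(x',s')=\mathbb E\min(e^V,e^{V'})=2\Phi(-\sqrt{2R})=\frac2\pi\int_0^{\pi/2}e^{-R/\sin^2\theta}\,d\theta.$$
The last equality is Craig's formula [C]. So this covariance is the Laplace transform of a probability measure on $[1,\infty)$.

Let $\mu_0$ be the product of the measures underlying $H,F_1,\dots,F_J$, divided by $m_1\cdots m_J$. For $0\le j\le J$ put
$$X_j=m_1\cdots m_j\,H\,F_{j+1}\cdots F_J .$$
Multiplying the formulas for the factors gives
$$\int X_j(x,s)\,d\mu_0=1,\qquad\int X_j(x,s)X_k(x',s')\,d\mu_0=\int e^{-\zeta R}\,d\pi_{\max(j,k)}(\zeta).\tag{13}$$
Here $\pi_j$ is a positive measure on $[1,\infty)$ of mass $|\pi_j|=m_1\cdots m_j$. In particular, $|\pi_0|=1$ and $|\pi_j|\le e^{-M_j}$ for $j\ge1$.

Set $t(s)=N(1-e^{-s/N})$, so that $\frac12\min(s,N)\le t(s)\le\min(s,N)$. Define
$$f(x,s)=\sum_{j=0}^Jg_j(s)X_j(x,s),\qquad g_j(s)=e^{-s/N^6}\varphi_j(t(s)).$$

**Step 2: $0\le f\le1$.** Write $t=t(s)$. By Lemma 8(1), $|\varphi_j(t)|\le\min(1,s)N^{2d_j}$ for $j\ge1$. Also $0\le X_j\le|\pi_j|$. Hence (12) gives
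$$f\le e^{-s/N^6}(1+sN^{-10})\le1.$$

For the lower bound, let $l$ be the number of $j\in\{1,\dots,J\}$ with $T_j\le s$. Then $t\le T_{l+1}$; for $l=J$ this uses $t\le N\le4^J$. By Lemma 8(2), all terms of $f$ with $j>l$ are nonnegative.

For $j<l$ we have $X_j=X_l\prod_{j<i\le l}(F_i/m_i)$. By Lemma 7, this product differs from $1$ by at most $4e^{-M_{j+1}}$. Therefore
$$\sum_{j\le l}\varphi_j(t)X_j\ge X_l\big(\chi_l(t)-4N^{-10}\big).$$
For large $N$ this is nonnegative, by Lemma 8(3) and $t\le N$. Thus $f$ is a field.

**Step 3: the cost.** By (13), $\int f\,d\mu_0=e^{-s/N^6}\chi_J(t)$. For $s\ge1$ this is $O\big(e^{-s/N^6}(1/s+1/N)\big)$. So the range $s\ge1$ contributes $O(1+N^{-1}\log N)=O(1)$ to (10).

For $s<1$ we have $\int f\,d\mu_0\le1+s$ and $f\ge e^{-s/N^6}X_0$. Lemma 7 and (12) give
$$\int X_0^2\,d\mu_0=2\Phi(-2\sqrt s)\prod_{j=1}^J\frac{\|e^{(s/T_j)\Delta}1_{A_j}\|_2^2}{m_j}\ge1-O(\sqrt{s\log N}).$$
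Consequently
$$\int f(1-f)\,d\mu_0\le\min\big\{1+s,\ O(\sqrt{s\log N})\big\}.$$
Splitting the integral at $s=1/\log N$, we find that (10) is at most $\log\log N+O(1)$.

**Step 4: the form.** Each $g_j$ is a finite sum $\sum_{a\ge0}\beta_{j,a}e^{-as}$. Put $\tau=1+a/\zeta$ and $\tau'=1+a'/\zeta$. Then
$$\zeta R+as+a's'=\zeta\big(|x-x'|^2/4+\tau s+\tau's'\big).$$
By (13), the substitution $\lambda\mapsto\lambda/\zeta$, and (8), the field $f$ realizes the form
$$\mathsf G(u,v)=\sum_{j,k}\sum_{a,a'}\beta_{j,a}\beta_{k,a'}\int\mathbb E\big[u(Y/\tau)v(Y/\tau')\big]\,d\pi_{\max(j,k)}(\zeta).$$
Fubini's theorem applies because the measures $\pi_j$ are finite and $\tau,\tau'$ stay in a compact subset of $[1,\infty)$.

For finite exponential sums define the submultiplicative norm
$$\Big\|\sum_a\beta_ae^{-as}\Big\|_*=\sum_a|\beta_a|e^{Na}.$$
Since $\|t\|_*=N(1+e)\le N^2$, we have $\|g_j\|_*\le e^{N^{-5}}N^{2d_j}$, with $d_0=0$. By (12),
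$$\Theta:=\sum_j\|g_j\|_*|\pi_j|^{1/2}\le e^{N^{-5}}(1+N^{-10}).$$
Thus $\Theta^2\le1+N^{-4}$ for large $N$.

The law of $Y/\tau$ has density $\tau^\nu e^{-(\tau-1)y}$ with respect to the law of $Y$. Since $\zeta\ge1$, this density is at most $e^{Na}$. This is where the bound on the rank enters. Using Cauchy–Schwarz and $|\pi_{\max(j,k)}|\le|\pi_j|^{1/2}|\pi_k|^{1/2}$, we get
$$|\mathsf G(u,v)|\le\Theta^2\|u\|\|v\|.$$

Finally, $g_0(0)=1$ and $g_k(0)=0$ for $k\ge1$. Hence
$$\mathsf G(u,1)=\sum_{j,a}\beta_{j,a}\int\mathbb Eu(BZ/\tau)\,d\pi_j(\zeta)=\mathbb E[h(Z)u(BZ)],$$
where
$$h(z)=\sum_{j,a}\beta_{j,a}\int\tau^{\nu+1/2}e^{-(\tau-1)z}\,d\pi_j(\zeta).$$
We have $|h|\le\sum_j\|g_j\|_*|\pi_j|\le\Theta\le1+N^{-4}$ and $\mathbb Eh(Z)=\sum_jg_j(0)|\pi_j|=1$. $\square$

## 6. Proof of Theorem 1(a)

Take $N=\max(r,N_0)$, where $N_0$ is a sufficiently large absolute constant. With $\mathsf G$ and $h$ from Proposition 6, put
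$$w=1+(N-1)(1-h),\qquad\Gamma_0=\Big(1-\frac1N\Big)\mathsf G+\frac1N\mathsf A_w .$$
Then $w\ge0$ and $\mathbb Ew(Z)=1$. Since $\operatorname{Var}h(Z)\le(1+N^{-4})^2-1\le3N^{-4}$, we also have $\mathbb E(w(Z)-1)^2\le3N^{-2}$. By Proposition 6, Lemma 4(a) and $\ell_N=O(\log N)$, the form $\Gamma_0$ has cost at most $\log\log N+O(1)$.

The choice of $w$ gives $(1-\frac1N)h+\frac1Nw=1$, so $\Gamma_0(u,1)=\mathbb Eu(Y)$ for all $u$. The remainder $\Gamma(u)=\|u\|^2-\Gamma_0(u)$ therefore satisfies $\Gamma(u,1)=0$. In particular, $\Gamma(u)=\Gamma(u-\mathbb Eu(Y))$.

If $\mathbb Eu(Y)=0$, then Lemma 4(b) gives
$$\mathsf A_w(u)^{1/2}\le\mathsf A_1(u)^{1/2}+\mathsf A_{w-1}(u)^{1/2}\le\Big(\frac1{\sqrt2}+\frac{\sqrt3}N\Big)\|u\|.$$
Thus $\mathsf A_w(u)\le\frac34\|u\|^2$, and
$$|\Gamma_0(u)|\le\Big(\big(1-\tfrac1N\big)(1+N^{-4})+\tfrac3{4N}\Big)\|u\|^2\le\|u\|^2 .$$
It follows that $0\le\Gamma(u)\le2\operatorname{Var}u(Y)$ for all $u\in\mathcal H$. By Lemma 5 applied to $\Gamma/2$, the form $\Gamma$ has cost $O(1)$.

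Hence $\|u\|^2=\Gamma_0(u)+\Gamma(u)$ has cost at most $\log\log N+O(1)=\log\log r+O(1)$. Statement (9) gives the cut decomposition, and (1) gives $P^\alpha\le C\log r$. $\square$
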